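\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\def\eps{\varepsilon}
\def\cP{\mathcal{P}}

\begin{document}
\title{Degree sums for tight Hamilton cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Ore-type theorems for tight Hamilton cycles. A large $3$-uniform hypergraph of order $n$ with no isolated vertex has a tight Hamilton cycle if any two vertices in a common edge have degree sum greater than $(\lceil 2n/3\rceil-2)(n-1)$. The bound is exact, and it is the one that Zhang, Zhao and Lu found for perfect matchings. In every uniformity $k\ge 4$, the corresponding threshold for $(k-2)$-sets is $(5/9+o(1))n^2$, twice the minimum degree threshold. In uniformity three we also find the asymptotically weakest monotone condition on the degrees of adjacent vertices that forces a tight Hamilton cycle and extends the theorem of Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi.
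\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a \emph{$k$-graph}, that is, a hypergraph all of whose edges have $k$ vertices. For $A\subseteq V(H)$, the \emph{degree} $\deg(A)$ counts the edges that contain $A$, and $A$ is \emph{isolated} if $\deg(A)=0$. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(H)$ in which any $k$ consecutive vertices form an edge. When $k$ divides $|V(H)|$, such a cycle contains a perfect matching.

Katona and Kierstead \cite{KK} began the search for hypergraph versions of Dirac's theorem, and R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} found the asymptotic threshold for the degrees of $(k-1)$-sets. For $(k-2)$-sets the answer is the following theorem. It is due to Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi \cite{RRRSS} when $k=3$. The general case was proved by Polcyn, Reiher, R\"odl and Sch\"ulke \cite{PRRS} and by Lang and Sanhueza-Matamala \cite{LS1}. A construction of Han and Zhao \cite{HZ} shows that $5/9$ cannot be lowered for any $k$.

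\begin{theorem}\cite{RRRSS,PRRS,LS1}\label{dirac}
Let $k\ge3$ and $\gamma>0$, and let $n$ be sufficiently large. A $k$-graph of order $n$ in which every $(k-2)$-set has degree at least $(5/9+\gamma)\binom n2$ has a tight Hamilton cycle.
\end{theorem}

Ore \cite{Ore} replaced the minimum degree in Dirac's theorem by a degree sum, so that some vertices may have small degree. For tight Hamilton cycles, relaxations of the condition on $(k-1)$-sets were obtained by Tang and Yan \cite{TY} and, for $k=3$, by Sch\"ulke \cite{Sch}. For vertex degrees, the work on degree sums has concentrated on matchings \cite{BPR,LLLZ,WZ,ZZL1,ZZL2}.

Call two $(k-2)$-sets \emph{adjacent} if their union has $k-1$ vertices and lies in an edge. Let $\sigma_2(H)$ be the smallest value of $\deg(A)+\deg(B)$ over adjacent $(k-2)$-sets $A,B$. For $k=3$ this parameter was introduced by Zhang, Zhao and Lu, who proved the next theorem for $s=n/3$ in \cite{ZZL1} and for all $s$ in \cite{ZZL2}.

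\begin{theorem}\cite{ZZL1,ZZL2}\label{zzl}
Let $n$ be sufficiently large and $s\le n/3$. Every $3$-graph $H$ of order $n$ with no isolated vertex and with $\sigma_2(H)>2(s-1)(n-1)$ has $s$ disjoint edges.
\end{theorem}

A set of vertices in a $3$-graph is \emph{independent} if no two of them are adjacent. If there is a tight Hamilton cycle, then independent sets have at most $n/3$ vertices. Let $H_n^2$ consist of all triples with at most one vertex in a fixed set of size $\lfloor n/3\rfloor+1$. This $3$-graph has no tight Hamilton cycle, and with $t=\lceil 2n/3\rceil-1$ we have
\[
\sigma_2(H_n^2)=\binom t2+\binom{t-1}2+(t-1)(n-t)=(t-1)(n-1).
\]
Our first result shows that the degree sum which forces a perfect matching already forces a tight Hamilton cycle.

\begin{theorem}\label{exact}
Let $n$ be sufficiently large. Every $3$-graph $H$ of order $n$ with no isolated vertex and with
$\sigma_2(H)>\sigma_2(H_n^2)=(\lceil 2n/3\rceil-2)(n-1)$
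has a tight Hamilton cycle.
\end{theorem}

This threshold is about $2n^2/3$, which is more than twice the threshold in Theorem~\ref{dirac}. The gap occurs only in uniformity three. In all higher uniformities, the minimum degree in Theorem~\ref{dirac} can be replaced by the average degree of two adjacent sets.

\begin{theorem}\label{general}
Let $k\ge4$ and $\gamma>0$, and let $n$ be sufficiently large. Every $k$-graph $H$ of order $n$ with no isolated $(k-2)$-set and with $\sigma_2(H)\ge(5/9+\gamma)n^2$ has a tight Hamilton cycle.
\end{theorem}

Theorem~\ref{general} contains Theorem~\ref{dirac} for $k\ge4$, and it is asymptotically best possible by \cite{HZ}.

For $k=3$, the example $H_n^2$ shows that no bound on the sum can generalize Theorem~\ref{dirac}. We therefore ask how large the degrees of the neighbours of a vertex must be, as a function of its own degree. In a $3$-graph of order $n$, write $d(v)=2\deg(v)/n^2$. Define
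\[
\psi(\tau)=\frac43\tau-3\tau^2,\qquad
\varphi(a)=\begin{cases}
1 & \text{if } a\le 1/9,\\
1-\psi(\sqrt a-1/3) & \text{if } 1/9<a\le 16/81,\\
8/9 & \text{if } 16/81<a\le 4/9,\\
5/9 & \text{if } 4/9<a\le 5/9,\\
0 & \text{if } a>5/9.
\end{cases}
\]

\begin{theorem}\label{curve}
Let $\gamma>0$ and let $n$ be sufficiently large. Let $H$ be a $3$-graph of order $n$ with no isolated vertex. If $d(u)\ge\varphi(d(v)-\gamma)+\gamma$ whenever $u$ and $v$ are adjacent, then $H$ has a tight Hamilton cycle.
\end{theorem}

For instance, minimum degree $(4/9+o(1))\binom n2$ is enough if the vertices below the threshold of Theorem~\ref{dirac} form an independent set.

Every piece of $\varphi$ is optimal. For $0\le\tau\le1/9$, partition $n$ vertices into $X,Y,Z$ with $|X|=\lfloor\tau n\rfloor$ and $|Y|=\lceil n/3\rceil+|X|-1$. Let $J_{n,\tau}$ consist of the triples in $Y\cup Z$ that meet $Y$, and the triples with one vertex in $X$ and two in $Y$. Examples of this type were used for matchings by Wang and Zhang \cite{WZ}. Give the vertices of $X,Y,Z$ the weights $-4,2,-1$. Every edge has nonnegative weight and the total weight is negative, so $J_{n,\tau}$ has neither a perfect matching nor a tight Hamilton cycle. The vertices of $X$ have neighbours only in $Y$, and the values of $d$ on $X,Y,Z$ tend to
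\[
(1/3+\tau)^2,\qquad 1-\psi(\tau),\qquad 5/9+2\tau/3-3\tau^2 .
\]
Suppose that $\tilde\varphi$ is nonincreasing, vanishes on $(5/9,\infty)$, and is smaller than $\varphi$ at a point $a$ where $\varphi$ is continuous. Then Theorem~\ref{curve} fails for $\tilde\varphi$ when $\gamma$ is small. A counterexample is $J_{n,\tau}$ with a suitable $\tau>0$ if $a<16/81$, it is $H^2_n$ if $16/81\le a<4/9$, and it is $J_{n,0}$ if $a>4/9$. For $3\mid n$, the same examples show that $\varphi$ is optimal even for perfect matchings.

We deduce Theorem~\ref{exact} from a stability theorem, which also includes the case $k=3$ of Theorem~\ref{dirac}.

\begin{theorem}\label{stab}
There is $\eps>0$ such that the following holds for every $\gamma>0$ and all sufficiently large $n$. Let $H$ be a $3$-graph of order $n$ with no isolated vertex, in which any two adjacent vertices $u,v$ satisfy
\[
d(u)+d(v)\ge 4/3-\eps\qquad\text{or}\qquad\min\{d(u),d(v)\}\ge5/9+\gamma .
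\]
Then $H$ has a tight Hamilton cycle if and only if it has no independent set of more than $n/3$ vertices.
\end{theorem}

To obtain Theorem~\ref{exact}, suppose that $H$ has an independent set of size $\lfloor n/3\rfloor+1$. Then $H\subseteq H_n^2$. A vertex of this set and any of its neighbours have degree sum at most $\sigma_2(H_n^2)$, contrary to the hypothesis. So Theorem~\ref{stab} gives the cycle.

Our approach uses an embedding theorem of Lang and Sanhueza-Matamala \cite{LS2}. It reduces the problem to finding a suitable tightly connected subgraph with a perfect fractional matching. Theorem~\ref{zzl} cannot supply this matching, since the subgraph need not inherit the degree condition. The usual duality argument \cite{AFHRRS,LS1} examines the link of the lightest vertex in a dual weighting, and here that link may be too sparse. We compare it with the link of a second vertex at every level of the weighting, and integrate over the levels.

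Section 2 outlines the proof and collects the tools. The two lemmas on fractional matchings are proved in Sections 3 and 4. Theorems~\ref{general} and~\ref{curve} are proved in Section 5, and Theorem~\ref{stab} in Section 6.

\medskip
\noindent{\bf Notation.}
On a vertex set $V$ we write $\mu(X)=|X|/|V|$ for $X\subseteq V$. For a graph $J$ with vertices in $V$ we write $e(J)=2|E(J)|/|V|^2$, the proportion of ordered pairs in $V^2$ that are edges. In a $3$-graph, $N(v)$ is the set of vertices adjacent to $v$, and the \emph{link} $L_v$ is the graph on $V$ of all pairs $xy$ such that $vxy$ is an edge. Thus $d(v)=e(L_v)$. For a $(k-3)$-set $S$ in a $k$-graph $G$, let $G_S$ be the $3$-graph on $V(G)\setminus S$ of all triples that form an edge with $S$. For $f:V\to\mathbb R$ we put $f(X)=\sum_{x\in X}f(x)$ and $\bar f=f(V)/|V|$.

\section{Outline of the proof and preliminaries}

A set of edges of a $k$-graph is \emph{tightly connected} if any two of them are joined by a sequence of edges of the set in which consecutive edges share $k-1$ vertices. A \emph{tight component} is a maximal such set; we regard it as a subgraph on the whole vertex set. A \emph{closed tight walk} is a cyclic sequence of vertices, possibly with repetitions, in which any $k$ consecutive vertices form an edge. A \emph{perfect fractional matching} is a nonnegative weighting of the edges with total weight $1$ at each vertex.

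Let $\cP$ be a family of $k$-graphs of order $m$. A \emph{Hamilton framework} for $\cP$ assigns to each $G\in\cP$ a subgraph $F(G)$ on $V(G)$ such that
\begin{itemize}
\item[(F1)] $F(G)$ is a tight component of $G$;
\item[(F2)] $F(G)$ has a perfect fractional matching;
\item[(F3)] $F(G)$ has a closed tight walk whose length is $1$ modulo $k$;
\item[(F4)] $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\cP$ arise from one $k$-graph of order $m+1$ by deleting different vertices.
\end{itemize}

\begin{theorem}\cite{LS2}\label{frame}
Let $m$ be sufficiently large in terms of $k$, and $n$ in terms of $m$. Let $\cP$ be a family of $k$-graphs of order $m$ that has a Hamilton framework, and let $H$ be a $k$-graph of order $n$. Suppose that for every $2k$-set $Q\subseteq V(H)$, at least a proportion $1-m^{-2}$ of the $m$-sets $M\supseteq Q$ satisfy $H[M]\in\cP$. Then $H$ has a tight Hamilton cycle.
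\end{theorem}

We choose the component through the links of the vertices of large degree. This idea and the next lemma go back to Cooley and Mycroft \cite{CM}.

\begin{lemma}\label{dense}
Let $J$ be a graph on $V$ with $e(J)>5/9$. Let $J^*$ be its component with the most vertices, and let $\beta=1-\mu(V(J^*))$. Then $2\beta(1-\beta)\le1-e(J)$, $\beta<1/3$, $e(J^*)\ge e(J)-\beta^2>4/9$, and $J^*$ contains a triangle. If $K$ is another graph on $V$ with $e(K)>5/9$, then $J^*$ and $K^*$ share an edge.
\end{lemma}

\begin{proof}
All degrees in $J$ are at most $(1-\beta)|V|$, so $\beta<4/9$. No edge leaves $V(J^*)$, so $2\beta(1-\beta)\le 1-e(J)<4/9$, and hence $\beta<1/3$. The edges outside $J^*$ contribute at most $\beta^2$ to $e(J)$. If $J^*$ had no triangle, Mantel's theorem would give $e(J)\le\beta^2+(1-\beta)^2/2\le1/2$. Finally, define $\beta'$ from $K$ in the same way. The ordered pairs inside $V(J^*)$ or inside $V(K^*)$ have proportion at most $1-2\beta\beta'$, whereas
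\[
e(J^*)+e(K^*)>10/9-\beta^2-\beta'^2=1-2\beta\beta'+1/9-(\beta-\beta')^2>1-2\beta\beta' .\qedhere
\]
\end{proof}

Call a vertex $u$ of a $3$-graph $G$ \emph{large} if $d(u)>5/9$, and then write $\beta_u=1-\mu(V(L_u^*))$. Suppose that $G$ has a large vertex. By Lemma~\ref{dense}, all edges $uxy$ with $u$ large and $xy\in E(L_u^*)$ lie in one tight component. We denote it by $C(G)$.

\begin{definition}\label{adm}
Let $\xi>0$. A $3$-graph is \emph{$\xi$-admissible} if its vertex set has a partition $U\cup W$ such that $d(u)\ge5/9+\xi$ for all $u\in U$, the set $W$ is independent, $\delta:=1/3-\mu(W)\ge\xi$, and each $v\in W$ satisfies one of the following.
\begin{itemize}
\item[(A)] $d(v)\ge4/9-\delta/100+\xi$.
\item[(B)] For some $\tau\in(0,1/9]$, we have $d(v)\ge(1/3+\tau)^2+\xi$, and $d(y)\ge1-\psi(\tau)+\xi$ for all $y\in N(v)$.
\end{itemize}
A $3$-graph is \emph{$\xi$-Ore} if it has no isolated vertex and $d(u)+d(v)\ge10/9+2\xi$ for all adjacent $u,v$. Let $\cP_3(\xi)$ be the class of $\xi$-admissible $3$-graphs. For $k\ge4$, let $\cP_k(\xi)$ be the class of $k$-graphs $G$ such that $G_S$ is $\xi$-Ore for every $(k-3)$-set $S$.
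\end{definition}

The following two lemmas are the main steps.

\begin{lemma}\label{frac3}
If $G\in\cP_3(\xi)$, then $C(G)$ has a perfect fractional matching.
\end{lemma}

\begin{lemma}\label{frack}
Let $k\ge4$ and let $G\in\cP_k(\xi)$ have sufficiently large order. Then $G$ has a perfect fractional matching that uses only edges $S\cup e$ with $|S|=k-3$ and $e\in C(G_S)$.
\end{lemma}

With Theorem~\ref{frame}, they will show that every large member of $\cP_k(\xi)$ has a tight Hamilton cycle. This gives Theorems~\ref{general} and~\ref{curve}. It also gives Theorem~\ref{stab}, unless the vertices of small degree number almost $n/3$. In that case $H$ is close to $H^2_n$ at every vertex, and we build the cycle directly.

\medskip
We need two estimates for links. For $0\le r'\le r\le1$, call a graph \emph{$(r,r')$-bounded} if there are sets $X'\subseteq X$ with $\mu(X)\le r$ and $\mu(X')\le r'$ such that every edge lies in $X$ or meets $X'$. If the vertex set of such a graph $J$ has measure at most $x$, where $x\ge r$, then
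\begin{equation}\label{count}
e(J)\le r^2+2r'(x-r).
\end{equation}
Bounded graphs arise from weightings. Given $f:V\to\mathbb R$, let $R(s)=\mu(\{f\ge s\})$. Then
\begin{equation}\label{level}
\text{if $s\le s'$ and $f(e)\ge s+s'$ for all $e\in E(J)$, then $J$ is $(R(s),R(s'))$-bounded.}
\end{equation}
Note also that $\int_0^\infty R(s)\,ds$ is the mean of the positive part of $f$.

\begin{lemma}\label{large}
Let $u$ be a large vertex and suppose that $L_u^*$ is $(r,r')$-bounded. Then $r+r'>2/3$. If $r\le2/3$, then moreover $r+2r'>1$.
\end{lemma}

\begin{proof}
Suppose that $r\le2/3$ and $r+2r'\le1$. Put $x=1-\beta_u\in(2/3,1]$. By \eqref{count},
\[
d(u)\le r^2+2r'(x-r)+(1-x)^2 .
\]
The right side is convex in $x$. At $x=2/3$ it is at most $4/9+1/9$. At $x=1$ it is at most $2r-r^2\le5/9$ if $r\le1/3$, and at most $r^2+(1-r)^2\le5/9$ otherwise. This contradicts $d(u)>5/9$ and proves the second assertion. The first follows, since $r+r'\ge\frac23(r+2r')$.
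\end{proof}

For a vertex $v$ of $G$, let $I_v$ denote its link in $C(G)$.

\begin{lemma}\label{small}
Suppose that every $y\in N(v)$ is large and has $\beta_y\le\beta$, and that $\mu(N(v))\le p$. If $I_v$ is $(r,r')$-bounded and $r\le p$, then
\[
d(v)\le\max\{\beta p,\ r^2+\beta(p-r),\ r^2+2r'(p-r)\}.
\]
In particular, whenever $I_v$ is $(r,r')$-bounded we have $d(v)\le\max\{\beta,r+r'\}$.
\end{lemma}

\begin{proof}
Let $K$ be the set of non-isolated vertices of $I_v$, and put $x=\mu(K)$. Since $C(G)$ is a tight component, every edge of $L_v$ that meets $K$ belongs to $I_v$. If $y\in N(v)\setminus K$, then $v\notin V(L_y^*)$, so $y$ has degree at most $\beta_y|V|$ in $L_v$. Hence $d(v)\le e(I_v)+\beta(p-x)$. For $0\le x\le r$ this is at most the convex function $x^2+\beta(p-x)$. For $r\le x\le p$ it is at most the linear function $r^2+2r'(x-r)+\beta(p-x)$. Evaluating at $x=0,r,p$ gives the first bound. For the second, take $p=1$ and use
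\[
r+r'-r^2-2r'(1-r)=(r-r')(1-r)+rr'\ge0 .\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{frac3}}

Take $U,W,\delta$ from Definition~\ref{adm}, and let $w=\mu(W)=1/3-\delta$. Suppose that $C(G)$ has no perfect fractional matching. By Farkas' lemma, there is $\omega:V\to\mathbb R$ with $\bar\omega<0$ and $\omega(e)\ge0$ for all $e\in C(G)$. Let $u$ be a lightest vertex of $U$, and let $v$ be a lightest vertex of $V$. Then $\omega(v)<0$.

Suppose first that $\omega(u)=\omega(v)$, and scale so that this weight is $-1$. The function $f=\omega+1$ is nonnegative, and $f(e)\ge3$ for all edges $e$ of $L_u^*$. By \eqref{level} and Lemma~\ref{large},
\begin{equation}\label{basic}
\bar f\ge\int_0^{3/2}\bigl(R(s)+R(3-s)\bigr)\,ds>1,
\end{equation}
which contradicts $\bar\omega<0$. Hence $\omega(v)<\omega(u)$ and $v\in W$.

\medskip
\noindent{\bf Case 1.} $v$ satisfies (A).

Put $\rho=2/3-2\delta/5$. Since $0<\delta\le1/3$, we have $8/15\le\rho<2/3$.

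\begin{claim}\label{cA}
Suppose that $I_v$ is $(r,r')$-bounded.

(i) If $1/2\le r<\rho$, then $r+r'\ge2/3$.

(ii) If $r\le1/2$, then $r'\ge w+1/9$.
\end{claim}

\begin{proof}
In both parts $r<\rho$. Apply Lemma~\ref{small} with $\beta=1/3$ and $p=2/3+\delta$. The convex function $x^2+(p-x)/3$ is at most $1/3$ at $x=0$, and at $x=\rho$ it equals
\[
\frac49-\frac{\delta}{15}+\frac{4\delta^2}{25}\le\frac49-\frac\delta{75}<d(v).
\]
So the first two terms in the lemma are smaller than $d(v)$, and
\begin{equation}\label{third}
r^2+2r'(p-r)\ge d(v)>4/9-\delta/100 .
\end{equation}

(i) Put $z=2/3-r$, so that $2\delta/5<z\le1/6$. If $r'\le z$, then the left side of \eqref{third} is at most
\[
4/9-z(4/3-3z-2\delta)\le4/9-z/6<4/9-\delta/15,
\]
a contradiction.

(ii) If $r'\le w+1/9=4/9-\delta$, then $I_v$ is $(1/2,4/9-\delta)$-bounded. For this pair, the left side of \eqref{third} is
\[
1/4+2(4/9-\delta)(1/6+\delta)\le1/4+2(11/36)^2<0.44<4/9-1/300,
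\]
again a contradiction.
\end{proof}

\noindent{\bf Subcase 1.1.} $\omega(u)\ge0$.

Scale so that $\omega(v)=-1$, and take $f=\omega$. Negative weights occur only in $W$, so $\int_0^\infty R<w$. For $0<s<1/2$, the graph $I_v$ is $(R(s),R(1-s))$-bounded. Claim~\ref{cA} and the inequality $\rho\ge2w$ give $R(s)+R(1-s)\ge2w$. Thus $\int_0^1R\ge w$, a contradiction.

\medskip
\noindent{\bf Subcase 1.2.} $\omega(u)<0$.

Scale so that $\omega(u)=-1$. Let $f=\omega+1$ and $D=-f(v)>0$. We have $\bar f<1$, $f\ge0$ on $U$, and $f\ge-D$ on $W$. Therefore
\begin{equation}\label{upper}
\int_0^\infty R(s)\,ds<1+wD.
\end{equation}
Edges of $L_u^*$ have $f$-weight at least $3$, and edges of $I_v$ have $f$-weight at least $3+D$. Each link gives a lower bound on the integral, and we show that the two bounds cannot both be consistent with \eqref{upper}.

Let $a$ be the supremum of those $s\in[0,(3+D)/2]$ with $R(s)>1/2$; note that $R(0)>2/3$. Put
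\[
b=\max\{a-3/2,0\},\qquad D'=D-2b\ge0,\qquad \Lambda=\{s\in[0,3/2]:\rho\le R(s)\le2/3\},
\]
and let $\ell$ be the length of the interval $\Lambda$.

We begin with $I_v$. For $0<s<a$, Claim~\ref{cA}(i) shows that $R(s)+R(3+D-s)\ge\rho$, and that this sum is at least $2/3$ unless $\rho\le R(s)\le2/3$. So the intervals $(0,a)$ and $(3+D-a,3+D)$ together contribute at least
\[
\tfrac23\min\{a,3/2\}-\tfrac25\delta\ell+\rho b
\]
to the integral. If $a<(3+D)/2$, then Claim~\ref{cA}(ii) and the monotonicity of $R$ give $R\ge w+1/9$ on $(a,3+D-a)$. When $a\ge3/2$, this interval has length $D'$. When $a<3/2$, we use this bound only on $(3-a,3+D-a)$, which has length $D'$. On the remaining interval $(a,3-a)$, Lemma~\ref{large} gives $R(s)+R(3-s)>2/3$. In both situations,
\[
\int_0^\infty R(s)\,ds\ge1-\tfrac25\delta\ell+\rho b+(w+\tfrac19)D' .
\]
Since $\rho=2w+8\delta/5$ and $D=D'+2b$, comparison with \eqref{upper} gives
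\begin{equation}\label{first}
\tfrac19D'+\tfrac85\delta b<\tfrac25\delta\ell .
\end{equation}
In particular, $b<\ell/4\le3/8$.

We now use $L_u^*$. For $0<s<3/2$, let $h(s)=R(s)+R(3-s)-2/3$. By Lemma~\ref{large}, $h$ is positive, and $h(s)\ge(1+\rho)/2-2/3\ge1/10$ on $\Lambda$. For $s>3/2-b$ we have $R(s)\ge R(3-s)>1/2$. For such $s$ it follows that $h(s)\ge1/3\ge4/15$, and that $h(s)\ge\rho-1/6\ge1/10+4/15$ if also $s\in\Lambda$. Hence
\[
\int_0^\infty R(s)\,ds\ge1+\tfrac1{10}\ell+\tfrac4{15}b .
\]
By \eqref{upper}, $\ell/10<wD'+(2w-4/15)b\le wD'+2b/5$. Multiply by $4\delta$ and use $4\delta w\le(\delta+w)^2=1/9$. The result is $\frac25\delta\ell<\frac19D'+\frac85\delta b$, which contradicts \eqref{first}.

\medskip
\noindent{\bf Case 2.} $v$ satisfies (B).

Put $\kappa=\psi(\tau)\le1/9$ and $x_0=1/3+\tau$. We have
\begin{equation}\label{x0}
x_0^2-\tfrac{16}9\kappa=\tfrac1{27}(1-9\tau)(3-19\tau)\ge0 .
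\end{equation}
Every $z\in N(v)$ has $2\beta_z(1-\beta_z)<\kappa\le1/9$. Hence $\beta_z<1/16$, which in turn gives $\beta_z<8\kappa/15$ and $\beta_z^2<\kappa/30$.

Let $y$ be a lightest vertex of $N(v)$. Define
\[
f=\omega+\omega(y)/2,\qquad\theta=f(y),\qquad T=-f(v),\qquad P(s)=\mu(\{f<-s\}).
\]
Edges of $L_y^*$ have nonnegative $f$-weight, and edges of $I_v$ have $f$-weight at least $T+\theta\ge0$. Also $P(s)=0$ for $s\ge T$, and
\begin{equation}\label{mean}
\int_0^\infty\bigl(R(s)-P(s)\bigr)\,ds=\bar f<\theta/3 .
\end{equation}

\begin{claim}\label{cB}
Let $s>0$, and write $R=R(s)$ and $P=P(s)$. Then $P<1/3$ and $2P\le\max\{R,x_0^2\}$. If $R>x_0$, then $R-P>1/3$.
\end{claim}

\begin{proof}
Let $A=\{f<-s\}$ and $X=\{f\ge s\}$. Let $\Pi$ be the set of ordered pairs that meet $A$ and avoid $X$. Its proportion is $\pi=P(2-2R-P)$, which increases with $P$ on $[0,1-R]$. No pair in $\Pi$ is an edge of $L_y^*$, so
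\[
\pi\le1-e(L_y^*)<\kappa+\beta_y^2<\tfrac{31}{30}\kappa .
\]
Suppose that $R<1/3$. If $P\ge8\kappa/9$, then $\pi\ge\frac89\kappa(\frac43-\frac8{81})=\frac{800}{729}\kappa$, which is too large. So $P<8\kappa/9$, and the claim follows from \eqref{x0}.

Now let $R\ge1/3$, and put $B=V\setminus V(L_y^*)$. The pairs of $\Pi$ that are edges of $L_y$ lie in $B$ and meet $A$, so their proportion is at most $2\mu(A\cap B)\beta_y$. The pairs between $A\cap B$ and $X\setminus B$ are non-edges outside $\Pi$, and their proportion is at least $2\mu(A\cap B)(R-\beta_y)$. As $R\ge2\beta_y$, we obtain the sharper bound
\begin{equation}\label{sharp}
P(2-2R-P)\le1-d(y)<\kappa\le1/9 .
\end{equation}
The left side is at least $P^2$, so $P<1/3$. If $2P>R$, then $1/6<P<1/3$, and the left side exceeds $P(2-5P)\ge1/9$. Thus $2P\le R$. Finally, suppose that $R>x_0$ and $P\ge z:=R-1/3$. Then $\tau<z<1/3$, and the left side of \eqref{sharp} is at least $z(2-2R-z)=\psi(z)$. Since $\psi$ is concave and $\psi(1/3)=1/9$, we have $\psi(z)\ge\kappa$, a contradiction.
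\end{proof}

Suppose that $0<s\le s'$ and $s+s'=T+\theta$. Since $d(v)>x_0^2>1/16$, Lemma~\ref{small} and \eqref{level} give $R(s)+R(s')>x_0^2$. By Claim~\ref{cB},
\begin{equation}\label{pair}
R(s)+R(s')\ge2P(s)\ge P(s)+P(s').
\end{equation}

Assume that $\theta\ge0$. For $0<s\le\theta$, the choice of $y$ gives $R(s)\ge\mu(N(v))\ge\sqrt{d(v)}>x_0$. So the interval $(0,\theta)$ contributes at least $\theta/3$ to the integral in \eqref{mean}. If $T>\theta$, then the contribution of $(\theta,T)$ is nonnegative by \eqref{pair}. Beyond $\max\{\theta,T\}$ we have $P=0$. This contradicts \eqref{mean}.

Assume that $\theta<0$. The contribution of $(0,T+\theta)$ is nonnegative by \eqref{pair}. The interval $(T+\theta,T)$ contributes at least $\theta/3$, because $P<1/3$. Beyond $T$ we have $P=0$. This again contradicts \eqref{mean}, and the lemma is proved.\qed

\section{Proof of Lemma \ref{frack}}

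Suppose that the lemma fails. Farkas' lemma gives a weighting $\omega$ of $V(G)$ with negative total such that $\omega(S\cup e)\ge0$ for every $(k-3)$-set $S$ and every $e\in C(G_S)$. Let $S$ consist of $k-3$ lightest vertices, and scale so that $\omega(S)=-1$. Every vertex of $G_S$ then has weight at least $-1$, and every edge of $C(G_S)$ has weight at least $1$. Since the total weight of $G_S$ is less than $1$, a lightest vertex $v$ of $G_S$ has weight $-t$ for some $t\in(0,1]$.

Add to $G_S$ two isolated vertices, each of weight $-1/2$. From now on, all notation refers to this enlarged $3$-graph, so $\bar\omega<0$. As the order is large, adjacent vertices $x,y$ still satisfy $d(x)+d(y)>10/9$. In particular there is still a large vertex, and the component $C$ has the same edges as before. Let $W$ be the set of vertices that are not large, and put $w=\mu(W)$. The set $W$ is independent.

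Suppose that some large vertex $u$ has $\omega(u)\le0$. Then $f=\omega+1$ is nonnegative, and edges of $L_u^*$ have $f$-weight at least $3$. So \eqref{basic} gives a contradiction. Hence all negative weights occur in $W$. Each is at least $-(1+t)/2$, so for $f=\omega$ we have
\[
\int_0^{(1+t)/2}\bigl(R(s)+R(1+t-s)\bigr)\,ds<\frac{1+t}2\,w .
\]
Choose $s\in(0,(1+t)/2)$ with $R(s)+R(1+t-s)<w$. Edges of $I_v$ have weight at least $1+t$. By \eqref{level}, $I_v$ is $(r,w-r)$-bounded, where $r=\max\{R(s),w/2\}\le w$.

Put $\lambda=d(v)-1/9$. The vertex $v$ is not isolated, and each $y\in N(v)$ is large and satisfies $1-d(y)<\lambda$. It follows that $w^2<\lambda$, and by Lemma~\ref{dense} that $\beta_y\le\beta:=\min\{1/3,3\lambda/4\}$. Also $(1-w)^2\ge d(v)>w^2$, so $w<1/2$. We apply Lemma~\ref{small} with $p=1-w$, and show that each of its three terms is smaller than $d(v)$.

The first term is at most $\beta<d(v)$. By convexity in $r$, the second is at most $\max\{\beta,\,w^2+\beta(1-2w)\}$, and
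\[
w^2+\beta(1-2w)\le\begin{cases}1/9+3\lambda/4&\text{if }w\le1/3,\\ w^2+1/9&\text{if }w>1/3.\end{cases}
\]
Both bounds are smaller than $d(v)$. The third term is $r^2+2(w-r)(1-w-r)$, which is convex in $r\in[w/2,w]$. At $r=w$ it equals $w^2$. At $r=w/2$ it equals
\[
w-\tfrac54w^2=\tfrac19+w^2-\bigl(\tfrac32w-\tfrac13\bigr)^2<d(v).
\]
This contradiction proves the lemma.\qed

\section{Proof of Theorems \ref{general} and \ref{curve}}

Call two ordered edges of a $k$-graph \emph{equivalent} if one can be turned into the other by replacing one entry at a time, keeping an edge at every stage. The relation is preserved when the same permutation of positions is applied to both. Hence the permutations that carry a given ordered edge to an equivalent one form a group.

If two ordered edges differ in one entry, then their concatenation is a tight walk. So if $(x_1,\dots,x_k)$ is equivalent to $(x_k,x_1,\dots,x_{k-1})$, then a tight walk leads from the first to the second in a number of steps divisible by $k$. One further step returns to $(x_1,\dots,x_k)$. Therefore
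\begin{equation}\label{walk}
\text{a tight component satisfies (F3) if all orderings of one of its edges are equivalent.}
\end{equation}

\begin{lemma}\label{conn}
Let $m$ be sufficiently large in terms of $\xi$. Let $G$ and $G'$ be $3$-graphs of order $m$, each of which is $\xi$-admissible or $\xi$-Ore.

(i) All ordered edges of $C(G)$ are equivalent.

(ii) $C(G)$ has more than $\frac14\binom m3$ edges.

(iii) If $|V(G)\cap V(G')|=m-1$, then $C(G)$ and $C(G')$ share an edge.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices of $G$ with $d(u)\ge5/9+\xi$, and let $W=V(G)\setminus U$ and $w=\mu(W)$. We claim that for all $u\in U$,
\begin{equation}\label{three}
\mu(U)>5/9,\qquad \beta_u<\mu(U)/2,\qquad \mu(U)\,e(L_u^*)>1/4 .
\end{equation}
If $w\le1/3$, this follows from Lemma~\ref{dense}. Otherwise $G$ is $\xi$-Ore. As $W$ is independent, we have $d\le(1-w)^2<4/9$ on $W$, and $d\le1-w^2$ everywhere. Thus $2-2w>10/9$, that is, $w<4/9$. Each $u\in U$ has a neighbour in $W$, since $d(u)>(1-w)^2$. Hence $d(u)>2/3$. Lemma~\ref{dense} now gives $\beta_u<1/4$ and $e(L_u^*)>1/2$, and \eqref{three} follows.

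(i) By \eqref{three}, each $L_u^*$ with $u\in U$ contains more than half of $U$. So there are distinct $u,u'\in U$ with $u'\in V(L_u^*)$ and $u\in V(L_{u'}^*)$. Take an edge $uu'x$. Then $u'x\in E(L_u^*)$ and $ux\in E(L_{u'}^*)$. A connected graph with a triangle has a connected bipartite double cover, so any of its ordered edges can be reversed by replacing one entry at a time. Applying this in both links, we see that $(u,u',x)$ is equivalent to $(u,x,u')$ and to $(x,u',u)$. Hence all six orderings are equivalent. Every ordered edge of $C(G)$ is equivalent to one of them.

(ii) By \eqref{three}, $C(G)$ has at least $\frac13\sum_{u\in U}|E(L_u^*)|>m^3/24$ edges.

(iii) By \eqref{three}, some common vertex $u$ has $d(u)\ge5/9+\xi$ in both $G$ and $G'$. Regard its two links as graphs on $V(G)\cup V(G')$. Both still have density greater than $5/9$, so by Lemma~\ref{dense} their largest components share an edge $xy$. Then $uxy$ lies in both $C(G)$ and $C(G')$.
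\end{proof}

\begin{lemma}\label{ham}
For $k\ge3$ and $\xi>0$, every $H\in\cP_k(2\xi)$ of sufficiently large order $n$ has a tight Hamilton cycle.
\end{lemma}

\begin{proof}
Choose $m$ large in terms of $k$ and $\xi$, and let $\cP$ consist of the members of $\cP_k(\xi)$ of order $m$. We first give a Hamilton framework for $\cP$. For $k=3$, take $F(G)=C(G)$. Properties (F1)--(F4) follow from Lemma~\ref{frac3}, Lemma~\ref{conn} and \eqref{walk}.

Let $k\ge4$ and $G\in\cP$. Call an ordered edge \emph{standard} if its first $k-3$ entries form a set $S$ and its last three form an edge of $C(G_S)$. By Lemma~\ref{conn}(i), standard edges with the same first $k-3$ entries are equivalent. By Lemma~\ref{conn}(iii), we can replace any one of these entries by any vertex outside $S$ without leaving the equivalence class. So all standard edges are equivalent. Let $F(G)$ be the tight component that contains them. Then (F1) holds, and (F2) follows from Lemma~\ref{frack}. For (F4), apply Lemma~\ref{conn}(iii) to $G_S$ and $G'_S$ for any $(k-3)$-set $S\subseteq V(G)\cap V(G')$. It shows that $F(G)$ and $F(G')$ share an edge.

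For (F3), fix an ordered $(k-4)$-set $S_0$ and put $m'=m-k+4$. By Lemma~\ref{conn}(ii), the number of pairs $(a,e)$ with $a\notin S_0$ and $e\in C(G_{S_0\cup\{a\}})$ exceeds $\frac{m'}4\binom{m'-1}3=\binom{m'}4$. Two of these pairs give the same $4$-set $\{a\}\cup e$. So there are standard edges $(S_0,a,a',b,c)$ and $(S_0,a',a,b,c)$. The first of them remains standard when any two consecutive entries are exchanged. Hence all its orderings are equivalent, and \eqref{walk} applies.

It remains to check the sampling hypothesis of Theorem~\ref{frame}. Fix a $2k$-set $Q$ and choose an $m$-set $M\supseteq Q$ uniformly at random. Let $A$ be a $(k-2)$-set. Conditioned on $A\subseteq M$, the degree of $A$ in $H[M]$ has mean $\deg_H(A)m^2/n^2+O_k(m)$. It changes by at most $m$ when one sampled vertex is replaced. By the bounded differences inequality for sampling without replacement \cite{McD}, the conditional probability that
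\[
\left|\frac{2\deg_{H[M]}(A)}{(m-k+3)^2}-\frac{2\deg_H(A)}{(n-k+3)^2}\right|>\frac\xi2
\]
is at most $e^{-cm}$, for some $c=c(k,\xi)>0$. So the expected number of such sets $A\subseteq M$ is at most $m^ke^{-cm}$. When $k=3$, the proportions of $W$ in $M$ and in $V(H)$ also differ by at most $\xi/2$, except with probability $e^{-cm}$. If none of these events occurs, then $H[M]\in\cP_k(\xi)$. Since $(m^k+1)e^{-cm}<m^{-2}$, Theorem~\ref{frame} gives the cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{general}]
Let $S$ be a $(k-3)$-set. Vertices $u,v$ are adjacent in $H_S$ exactly when $S\cup\{u\}$ and $S\cup\{v\}$ are adjacent in $H$, and the corresponding degrees agree. Thus $H\in\cP_k(\gamma)$, and Lemma~\ref{ham} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{curve}]
We may assume that $\gamma<1/3$. Let $W=\{v:d(v)<5/9+\gamma\}$, $U=V(H)\setminus W$ and $w=\mu(W)$. Let $v\in W$ and put $a=d(v)-\gamma$. Since $\varphi(a)\ge5/9$, we have $N(v)\subseteq U$. So $W$ is independent.

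If $a>4/9$, then $(1-w)^2\ge d(v)>4/9+\gamma$. This gives $w\le1/3-\gamma/2$, and $v$ satisfies (A) with $\xi=\gamma/2$. Suppose that $a\le4/9$. As $v$ has a neighbour $y$, we have $\varphi(a)<1$ and so $a>1/9$. Then $v$ satisfies (B) with $\tau=\min\{\sqrt a-1/3,1/9\}$. Moreover $w^2\le1-d(y)\le1/9-\gamma$, so again $w\le1/3-\gamma/2$. Hence $H$ is $(\gamma/2)$-admissible, and Lemma~\ref{ham} applies.
\end{proof}

\section{Proof of Theorem \ref{stab}}

The condition on independent sets is necessary, so assume that it holds. Let $\eps$ be a small absolute constant. We may assume that $\gamma\le\eps$. Put $W=\{v:d(v)<5/9+\gamma\}$ and $U=V(H)\setminus W$. Then
\begin{equation}\label{sum}
d(v)+d(y)\ge4/3-\eps\qquad\text{for all }v\in W\text{ and }y\in N(v).
\end{equation}
In particular $W$ is independent, so $\delta:=1/3-\mu(W)\ge0$.

\medskip
\noindent{\bf Case 1.} $\delta\ge300\eps$.

Let $v\in W$. If $d(v)\ge4/9-2\eps$, then $v$ satisfies (A) with $\xi=\gamma$. Otherwise \eqref{sum} gives $d(y)\ge8/9+\eps$ for all $y\in N(v)$. It also gives $d(v)\ge1/3-\eps$, because $v$ is not isolated. So $v$ satisfies (B) with $\tau=1/9$. Thus $H$ is $\gamma$-admissible, and Lemma~\ref{ham} gives a tight Hamilton cycle.

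\medskip
\noindent{\bf Case 2.} $\delta<300\eps$.

Call a triple \emph{missing} if it has at most one vertex in $W$ and is not an edge. After adding all missing triples, we would have $d\le(2/3+\delta)^2$ on $W$ and $d\le1-(1/3-\delta)^2$ on $U$. These two bounds sum to $4/3+2\delta$. Every vertex of $W$ has a neighbour in $U$. Every vertex of $U$ has a neighbour in $W$, since $(2/3+\delta)^2<5/9$. So by \eqref{sum}, every vertex lies in at most $\alpha^2n^2$ missing triples, where $\alpha=\sqrt{301\eps}$.

Call a pair in $U$ \emph{bad} if it lies in more than $\alpha n$ missing triples, and \emph{good} otherwise. Each vertex lies in at most $2\alpha n$ bad pairs. Put $q=\lfloor|W|/2\rfloor$, so that $n/7\le q\le n/6$. We choose $q$ disjoint pieces of the cycle, and then join consecutive pieces by four vertices.

The first piece $P_0$ is a tight path with $n-6q+2\le3\alpha^2n$ vertices. Its first two and its last two vertices form good pairs in $U$, and it has exactly $|W|-2q$ vertices in $W$. If $|W|$ is even, start with any good pair. If $|W|$ is odd, then $n-6q+2\ge5$, and we start with a tight path $u_1u_2vu_3u_4$ such that $v\in W$ and the pairs $u_1u_2$, $u_3u_4$ are good. For any $v\in W$, four random vertices of $U$ give such a path with probability $1-O(\alpha)$. Now extend the path inside $U$, keeping the last pair good. Each step excludes only $O(\alpha n)$ vertices, so $P_0$ exists.

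Next, order $U$ at random and split it into $\lfloor|U|/2\rfloor$ consecutive pairs. A fixed graph with at most $\alpha n^2$ edges contains at most $2\alpha n$ of these pairs on average. By \cite{McD}, it contains at most $3\alpha n$ of them with probability $1-e^{-\Omega(n)}$. So we can choose the pairs such that at most $3\alpha n$ are bad, and each vertex forms a missing triple with at most $3\alpha n$ of them. Among them, choose good pairs $P_1,\dots,P_{q-1}$ disjoint from $P_0$, and order each pair. For $i\in\mathbb Z_q$, let $a_ib_i$ be the last two vertices of $P_i$, and let $c_id_i$ be the first two vertices of $P_{i+1}$.

Exactly $2q$ vertices of $U$ and $2q$ vertices of $W$ remain. Split them into sets $U_1,U_2$ and $W_1,W_2$ of size $q$. Define a $5$-partite $5$-graph $\Gamma$ with parts $\mathbb Z_q,W_1,U_1,U_2,W_2$, in which $(i,v,x,y,v')$ is an edge if
\[
a_i\,b_i\,v\,x\,y\,v'\,c_i\,d_i
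\]
is a tight path in $H$. Each of the six triples of this sequence has one vertex in $W$, so it is either an edge or missing.

Fix one entry of $(i,v,x,y,v')$ and choose the others uniformly and independently. In each of the four middle triples, at least two vertices are independent and uniform on disjoint sets of size $q$. Such a triple is missing with probability at most $\alpha^2n^2/q^2$. The triple $a_ib_iv$ is missing with probability at most $\alpha n/q$ if $v$ is random, and at most $(3\alpha n+1)/q$ if $v$ is fixed. The same bounds hold for $v'c_id_i$. Hence every vertex of $\Gamma$ has degree at least $(1-O(\alpha))q^4$.

Daykin and H\"aggkvist \cite{DH} proved that an $r$-partite $r$-graph with parts of size $q$ has a perfect matching if all its vertex degrees exceed $(1-1/r)q^{r-1}$. Since $\eps$ is small, $\Gamma$ has a perfect matching. Its edges join $P_0,\dots,P_{q-1}$ into a tight Hamilton cycle of $H$.\qed

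\end{document}
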